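\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\bm{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{How to Measure Floquet Winding Numbers from the Area Swept by an Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each quasienergy gap of a periodically driven two-dimensional lattice carries a winding number. Existing bulk probes of it rely on momentum-resolved measurements, on a magnetic field, or on localized or fine-tuned dynamics. We show that it is an exact linear combination of two zero-field signals of the drive under study: the mean area that atoms sweep in $n$ periods, and their Hall drift after a Ramsey sequence. This holds for any number of bands, for any dispersion, and with disorder. For a gap $\gamma$, runs of at most $3M$ periods give the integer with an error of order $M^4e^{-\gamma M}$. The area alone suffices if the gap exceeds half the Floquet zone, and it gives the sum of the two winding numbers of any clean two-band lattice with open gaps. For step-wise drives, all data are first and second moments of density images.
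\end{abstract}

\maketitle

\textit{Introduction}.---%
The topological invariant of a static insulator can be read from a bulk response, the Hall conductance. In a periodically driven (Floquet) lattice, the relevant invariants are winding numbers $W_g$, one for each quasienergy gap $g$~\cite{Kitagawa,Rudner}. They count chiral edge modes and depend on the motion within a period. The Chern numbers of the bands fix only their differences.

\"Unal, Seradjeh, and Eckardt proposed to measure $W_g$ by connecting the drive to its high-frequency limit and finding the charge of every band touching on the way by tomography~\cite{Unal}. A version of this scheme has been realized~\cite{Wintersperger}. Related methods use linking numbers~\cite{Hopf} or spin textures after a quench~\cite{Zhang,ZhangExp}. All of them resolve quasimomentum, and so do not apply to the disordered lattices now being studied~\cite{Arceri}.

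Three kinds of real-space bulk probe are known. If all states are localized, the pumped charge and the magnetization are quantized~\cite{Titum,Nathan,Shapiro}. With extended states, $W_g$ follows from the response of the spectrum to a magnetic field~\cite{Asboth,Streda}, for which a readout through engineered baths has been proposed~\cite{Streda}. Finally, Asteria \textit{et al.}\ recently considered the area enclosed by the center of mass of one atom in a two-band lattice~\cite{Asteria}. It gives $W_g$ at a fine-tuned dispersionless point and is an unquantized proxy elsewhere. They left the case of more bands open.

In this Letter, we derive sum rules that turn the swept area into an exact measurement of $W_g$ for arbitrary gapped drives. They require no family of drives, tomography, adiabatic preparation, edge, magnetic field, or bath. We also give finite versions with explicit error bounds.

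\textit{The system}.---%
We consider noninteracting atoms on a two-dimensional lattice with sites $\ell$ at positions $\bm r_\ell$ and site density $\varrho$. The single-particle Hamiltonian $H(t)$ is bounded, of finite range, and piecewise continuous in time. We set $\hbar$ and the period to one. The lattice is either clean or drawn from a translation-invariant ergodic disorder ensemble; single samples are treated in Appendix~B.

Let $\tau(X)$ be the disorder-averaged trace per unit area, and let $\partial_jX=-i[r_j,X]$ for $j=x,y$. In a clean lattice, $\tau=\int\frac{\dd^2k}{(2\pi)^2}\mathrm{tr}$ and $\partial_j=\partial/\partial k_j$. In all cases $\tau$ is cyclic and $\tau(\partial_jX)=0$~\cite{Bellissard}. The velocity is $v_j=\partial_jH$. The evolution operator $U(t)$ defines the displacement
\begin{equation}
D_j(t)=U^\dagger r_jU-r_j=iU^\dagger\partial_jU .
\end{equation}

Suppose that $F=U(1)$ has no quasienergy within $\gamma/2$ of $g$. We write $F=e^{-i(K+g)}$, with the spectrum of $K$ in $[\gamma/2,2\pi-\gamma/2]$. The invariant $W_g$ is the integral
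$\frac1{8\pi^2}\int\dd t\,\dd^2k\,\mathrm{tr}(U^{-1}\partial_tU[U^{-1}\partial_xU,U^{-1}\partial_yU])$
over the loop that follows $U(t)$ to $F$ and returns to the identity along $e^{-i(K+g)s}$~\cite{Rudner}. With $\tilde H=U^\dagger HU$, this reads
\begin{align}
W_g&=\frac i2\int_0^1\dd t\,\tau\big(\tilde H[D_x,D_y]\big)-B(1),\label{W}\\
B(s)&=\frac i2\int_0^s\dd s'\,\tau\big(K[D^K_x(s'),D^K_y(s')]\big).\label{B}
\end{align}
Here $D_j^K(s)$ is the displacement under $e^{-iKs}$, which equals $D_j(s)$ at integer $s$. In this form, $W_g$ remains an integer in the presence of disorder~\cite{Sadel}.

\textit{Single-period estimate of $W_g$}.---%
Release an atom from site $\ell$. About its starting point, it sweeps clockwise area at the mean rate $\frac12\la(y-y_\ell)v_x-(x-x_\ell)v_y\ra$. We average over starting sites and multiply by $\varrho$. The area after $n$ periods is then the pure number
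\begin{equation}
A_n=\frac12\int_0^n\dd t\,\tau\big(D_y\dot D_x-D_x\dot D_y\big).\label{A}
\end{equation}
This is the mean of a product, whereas Ref.~\cite{Asteria} uses the product of mean position and mean velocity.

Differentiating the definition of $D_j$ gives
\begin{align}
\partial_xD_y-\partial_yD_x&=i[D_x,D_y],\label{curl}\\
\dot D_j&=\partial_j\tilde H+i[\tilde H,D_j].\label{Ddot}
\end{align}
Insert Eq.~\eqref{Ddot} into the trace in Eq.~\eqref{A}. The commutator terms give $2i\tau(\tilde H[D_x,D_y])$. After integration by parts and use of Eq.~\eqref{curl}, the derivative terms give $-i\tau(\tilde H[D_x,D_y])$. Hence
\begin{equation}
W_g=A_1-B(1).\label{one}
\end{equation}
Relations of this form underlie the quantized magnetization of localized systems~\cite{Nathan,Shapiro}. The obstacle is $B(1)$, which belongs to a fictitious evolution.

This term can be large. Take the clockwise three-step honeycomb drive of Ref.~\cite{Kitagawa} without sublattice offset, with hopping probability $p$ per step. The histories of an atom do not interfere during the first period. Those with hops in steps $(1,2)$, $(2,3)$, $(1,3)$, and $(1,2,3)$ sweep $\frac16$, $\frac16$, $-\frac16$, and $\frac12$ of a hexagon, and the others sweep nothing. Thus $A_1=(p^2+2p^3)/3$. The quasienergies obey $\cos\varepsilon=\sqrt{1-p}\,(1-p-pX)$, where $X=\sum_{i<j}\cos[\bk\cdot(\bm d_i-\bm d_j)]\in[-\frac32,3]$ and the $\bm d_i$ are the bond vectors. Both gaps therefore stay open for $\frac34<p\le1$, where $W_0=W_\pi=1$ by continuity from $p=1$. Yet $A_1$ falls to $15/32$ in this range, so even rounding it fails.

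\textit{Exact scheme}.---%
Our key observation is that $B(s)$ contains only frequencies of magnitude at most $2\pi-\gamma$, and that real experiments sample its values and slopes at integer $s$. The scheme consists of (i) a sum rule that eliminates $B$, (ii) a measurement of the areas $A_n$, and (iii) a measurement of the slopes $h_n=B'(n)$ as Hall drifts.

Let $f$ be any even function with $\int f=1$ whose Fourier transform is smooth and supported inside $(-\gamma,\gamma)$. Our main result is
\begin{equation}
W_g=-2\sum_{n\ge1}\big[f'(n)\,A_n+f(n)\,h_n\big].\label{main}
\end{equation}
The slopes are combinations of measured drifts $h_{mn}$, where $m$ is a Ramsey delay. A finite amount of data gives the estimate
\begin{equation}
\widehat W_g=\sum_{n=1}^{2M}\alpha_nA_n-\sum_{n=1}^{M}\sum_{m=1}^{2M}\beta_n\kappa_mh_{mn}.\label{est}
\end{equation}
Its weights, given in Appendix~A, depend only on $M$ and $\gamma$. Since $\gamma$ need only be a lower bound on the gap, we may take $\gamma\le1$. Then
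\begin{equation}
|\widehat W_g-W_g|\le\pi S\left[\frac1{\sin^2(\gamma/2)}+24M^4\right]e^{-\gamma M},\label{bound}
\end{equation}
where $S=\frac12\tau[D_x(1)^2+D_y(1)^2]$. The number $S$ is $\varrho/2$ times the mean squared displacement after one period, so it can be measured too. The integer is fixed once $M$ is of order $\gamma^{-1}\ln[(2+S)/\gamma]$. We now go through the three steps.

\textit{Sum rule}.---%
Let $u_j=\partial_jK$ and $u_j(s)=e^{iKs}u_je^{-iKs}$, so that $D_j^K(s)=\int_0^su_j(s')\,\dd s'$. Define the real, odd function
\begin{equation}
c(s)=\tfrac12\tau\big[u_yu_x(s)-u_xu_y(s)\big].
\end{equation}
Cyclicity and $i[K,D_x^K(s)]=u_x(s)-u_x$ turn Eq.~\eqref{B} into
\begin{equation}
B'(s)=\tfrac12\tau\big\{D_y^K(s)[u_x(s)-u_x]\big\}=\int_0^sc(s')\,\dd s'.\label{Bc}
\end{equation}
Periodicity of the drive gives $D_j(n+t)=D_j(n)+F^{-n}D_j(t)F^n$. Therefore
\begin{align}
A_{n+1}&-A_n-A_1\nonumber\\
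&=\tfrac12\tau\big[D_y(n)F^{-n}D_x(1)F^n-(x\leftrightarrow y)\big]\nonumber\\
&=\int_n^{n+1}\dd s\int_0^n\dd s'\,c(s-s')\nonumber\\
&=B(n+1)-B(n)-B(1).
\end{align}
Summing over $n$ and using Eq.~\eqref{one}, we find
\begin{equation}
A_n=nW_g+B(n).\label{An}
\end{equation}

For the scalar product $\tau(X^\dagger Y)$, the map $\mathcal L=[K,\,\cdot\,]$ is self-adjoint with norm at most $2\pi-\gamma$. Its spectral theorem gives $\tau[u_yu_x(s)]=\int e^{is\phi}\dd\mu(\phi)$. Define a signed measure on the transition frequencies $0<\phi\le2\pi-\gamma$ by $\phi^2\dd\nu(\phi)=-\mathrm{Im}[\dd\mu(\phi)-\dd\mu(-\phi)]$. Then $c(s)=\int\dd\nu\,\phi^2\sin s\phi$, and
\begin{equation}
B(s)=\int\dd\nu(\phi)\,(s\phi-\sin s\phi).\label{spec}
\end{equation}
Since $D_j(1)=\int_0^1e^{is\mathcal L}u_j\,\dd s$, the Cauchy--Schwarz inequality yields
\begin{equation}
\int|\dd\nu(\phi)|\;4\sin^2(\phi/2)\le S.\label{S}
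\end{equation}

The odd function $G(s)=sW_g+B(s)$ thus has bandwidth at most $2\pi-\gamma$, with $G(n)=A_n$ and $G'(n)=W_g+h_n$. The Fourier transform of $(fG)'$ vanishes at every multiple of $2\pi$. Poisson summation gives $\sum_{n\in\mathbb Z}(fG)'(n)=0$, and likewise $\sum_{n\in\mathbb Z}f(n)=1$. Together with $A_0=h_0=0$, these prove Eq.~\eqref{main}. The argument is related to the sampling of a band-limited signal together with its derivative~\cite{Jagerman}.

To treat general weights, put
\[
\sigma(\phi)=\sum_n\alpha_n\sin n\phi,\quad w(\phi)=1-\sum_n\beta_n(1-\cos n\phi).
\]
If $\sigma'(0)=1$, Eqs.~\eqref{An} and \eqref{spec} give
\begin{equation}
\sum_n(\alpha_nA_n-\beta_nh_n)=W_g+\int\dd\nu\,[\phi\,w(\phi)-\sigma(\phi)].\label{master}
\end{equation}
By Eq.~\eqref{S}, the last term is at most $S$ times the supremum of $|\phi w-\sigma|/[4\sin^2(\phi/2)]$ over the transition frequencies. Designing a measurement is thereby reduced to approximation by trigonometric polynomials.

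\textit{Measuring the area}.---%
Suppose that tunneling proceeds along a single axis during one step of the drive. Choose right-handed coordinates $(r_\parallel,r_\perp)$ along and across this axis, measured from the starting site. Then $r_\perp$ is conserved, and the step adds to the area
\begin{equation}
\Delta A=\tfrac12\varrho\,\Delta\la r_\parallel r_\perp\ra .
\end{equation}
For step-wise drives, $A_n$ is therefore a sum of second moments of density images taken between the steps.

The starting site need not be known. One may use any incoherent mixture of occupied sites in which all sublattices have the same population and center of mass. The cross terms between starting position and displacement then cancel, because $\tau(D_j)=0$. The initial size of the cloud and a fixed imaging blur drop out of the difference.

For a continuous drive, the integrand of Eq.~\eqref{A} is a sum of such terms over the bond directions. Each is the initial rate of change of the corresponding moment when the other directions are switched off. Bond currents can also be read out directly~\cite{Impertro}.

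\textit{Measuring the Hall drift}.---%
Here the same kind of cloud starts in a spectator state, for example a second hyperfine level, that does not tunnel and has the same energy on every site. A field tuned to the gap center $g$ couples it to the driven state. Apply two short $\pi/2$ pulses at stroboscopic times, $m$ periods apart and in quadrature. An atom starting at $\ell$ then has amplitude $V|\ell\ra$ in the driven state, with
\begin{equation}
V=\tfrac12(e^{-imK}-i),\qquad VV^\dagger=\tfrac12(1+\sin mK).
\end{equation}
Now give the cloud a momentum kick $e^{i\bm q\cdot\bm r}$, drive it for $n$ more periods, and record the center of mass $\bm R$ of all atoms. The part of $\varrho R_j$ that depends on $\bm q$ is $\tau[VV^\dagger e^{-i\bm q\cdot\bm r}D_j(n)e^{i\bm q\cdot\bm r}]$. With Eq.~\eqref{curl}, the transverse response is
\begin{align}
h_{mn}&\equiv\varrho\left(\frac{\partial R_y}{\partial q_x}-\frac{\partial R_x}{\partial q_y}\right)_{\bm q=0}\nonumber\\
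&=\frac i2\tau\big(\sin(mK)\,[D_x(n),D_y(n)]\big).\label{hmn}
\end{align}
Comparison with Eq.~\eqref{B} shows that $h_n$ is the same expression with $K$ in place of $\sin mK$. Constants do not contribute to it. The series $\theta-\pi=-2\sum_m\sin(m\theta)/m$ converges boundedly on $(0,2\pi)$, so
\begin{equation}
h_n=-2\sum_{m\ge1}h_{mn}/m .\label{saw}
\end{equation}
Thus $h_n$ is the Hall drift for an occupation that rises linearly with quasienergy and drops back inside the chosen gap. The weights $\kappa_m$ smooth this drop and make the convergence exponential. Retuning the coupling field selects another gap. The areas $A_n$ are common to all gaps.

\textit{When the area suffices}.---%
In two cases, step (iii) can be omitted. We set $w=1$, choose an even function $b(\phi)=1+2\sum_nb_n\cos n\phi$, and define
\begin{equation}
\sigma_b(\phi)=\phi-\int_0^\phi b(x)\,\dd x=-2\sum_{n\ge1}\frac{b_n}n\sin n\phi .\label{sb}
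\end{equation}
If $b(0)=0$, we may use $\sigma=\sigma_b$ in Eq.~\eqref{master}, whose kernel becomes $\int_0^\phi b$.

First, let the gap exceed half the zone, $\gamma>\pi$. All transition frequencies then lie below $\pi$. The choice $b\propto\sin^{2M}(\phi/2)$ gives
\begin{multline}
\left|W_g-\sum_{n=1}^M\frac{2(-1)^{n+1}}{n}\frac{\binom{2M}{M+n}}{\binom{2M}{M}}A_n\right|\\
\le\frac\pi4S\sin^{2M-1}(\gamma/2),\label{wide}
\end{multline}
for any number of bands and with disorder (Appendix~A). The first two estimates are $A_1$ and $(8A_1-A_2)/6$.

Second, consider a clean two-band lattice whose gaps, labeled $0$ and $\pi$, are both at least $\gamma$, with $\gamma<\pi$. Let $|\pm\ra$ be the eigenvectors of $K(\bk)$ and $\phi(\bk)\in[\gamma,2\pi-\gamma]$ their splitting. From $\la-|u_j|+\ra=\phi\la-|\partial_j+\ra$ we obtain
\[
c(s)=\int\frac{\dd^2k}{(2\pi)^2}\,\Omega\,\phi^2\sin s\phi,\qquad\Omega=-2\,\mathrm{Im}\la\partial_x{+}|\partial_y{+}\ra .
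\]
So $\nu$ is the distribution of the Berry curvature $\Omega$ over transition frequencies. Choosing the other gap exchanges the two levels, $\phi\to2\pi-\phi$ and $\Omega\to-\Omega$. Averaging Eq.~\eqref{An} over the two choices gives
\begin{equation}
A_n=n\frac{W_0+W_\pi}2+\int\dd\nu\,[n(\phi-\pi)-\sin n\phi].\label{twoA}
\end{equation}
Take $b$ smooth, with $b(0)=0$ and $b=0$ on $[\gamma,2\pi-\gamma]$. Then $\sigma_b=\phi-\pi$ on this interval, and the integral cancels in the weighted sum:
\begin{equation}
W_0+W_\pi=-4\sum_{n\ge1}b_n\frac{A_n}n .\label{two}
\end{equation}
This rule covers both models of Ref.~\cite{Unal}, in Chern and anomalous phases alike. With the weights of Appendix~A, $2M+1$ periods leave an error of at most
\begin{equation}
\frac{8\pi S\,(M+1)^3}{3\sin^2(\gamma/2)}\,e^{-2\gamma M}.\label{twobound}
\end{equation}
The difference $W_\pi-W_0$ follows from Eq.~\eqref{main} or from a standard measurement of the Chern number~\cite{Aidelsburger}.

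\textit{Discussion}.---%
The threshold $\gamma=\pi$ for measuring a single $W_g$ without an energy reference is sharp. A static Chern insulator with nearly flat bands at $\pm\pi/2$ has two gaps as close to $\pi$ as desired, with different winding numbers. Adding the constant $\pi$ to $H$ exchanges these gaps and changes no density or current. For $\gamma<\pi$, something must therefore label the gap. In Ref.~\cite{Unal} this is done by the path from high frequency, and here by the spectator state.

The weights do not amplify statistical noise as the gap closes. If the data in Eq.~\eqref{est} have independent errors of standard deviation at most $\epsilon$, that of $\widehat W_g$ is at most $\sqrt6\,\pi\epsilon$ for all $M$ and $\gamma$ (Appendix~A). The number of runs needed to reach a given $\epsilon$ does grow with $n$, because the cloud spreads.

For a very wide window $f$, Eq.~\eqref{main} is the mean rate of sweeping area minus the mean Hall response. In clean bands, these correspond to the orbital-moment and Berry-curvature terms in the formula of Ref.~\cite{Streda}. The sum rule measures their combination at zero field, with an error that is exponentially small in the duration, and without Bloch states. Appendix~B shows that it also holds in each individual sample, and as a limit in a mobility gap.

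All results here are analytical, and the constants have not been optimized. We have assumed ideal pulses, linear response to the kick, no trap, and no interactions. The position of the gap and a lower bound on its width must be known.

\textit{Appendix A: Weights and error bounds}.---%
For $0<\delta<\pi$, we use the Dolph--Chebyshev window~\cite{Dolph}
\begin{equation}
P_\delta(\phi)=\frac{T_{2M}[\cos(\phi/2)/\cos(\delta/2)]}{T_{2M}[1/\cos(\delta/2)]},
\end{equation}
where $T_{2M}$ is a Chebyshev polynomial. It is an even trigonometric polynomial of degree $M$, with $|P_\delta|\le P_\delta(0)=1$. Since $\mathrm{arccosh}(1/\cos x)\ge x$, we have $|P_\delta|\le2e^{-M\delta}$ on $[\delta,2\pi-\delta]$. Below, every $b$ is nonnegative and normalized to mean one. This implies $\int_0^\pi b=\pi$ and $|\sigma_b|\le\pi$.

Let $b^{(1)}\propto\sin^{2M}(\phi/2)$. For $0\le\phi\le\pi$, substitute $\sin(x/2)=\sin(\phi/2)\sin(z/2)$ with $0\le z\le\pi$. Then $\dd x\le\sin(\phi/2)\,\dd z$, so
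\begin{equation}
\int_0^\phi b^{(1)}(x)\,\dd x\le\pi\sin^{2M+1}(\phi/2).\label{b1}
\end{equation}
The Fourier coefficients of $b^{(1)}$ are $(-1)^n\binom{2M}{M+n}/\binom{2M}M$. With Eqs.~\eqref{S} and \eqref{master}, this proves Eq.~\eqref{wide}.

The weights in Eq.~\eqref{est} are defined by
\begin{equation}
w=P_\gamma,\quad\sigma=P_\gamma\,\sigma_{b^{(1)}},\quad\sum_m\kappa_m\sin m\theta=\sigma_{b^{(2)}}(\theta),
\end{equation}
with $b^{(2)}\propto P_{\gamma/2}^2$. The kernel in Eq.~\eqref{master} is $P_\gamma\int_0^\phi b^{(1)}$. Its modulus divided by $4\sin^2(\phi/2)$ is at most $\frac\pi24^{-M}$ for $\phi\le\gamma\le1$, by Eq.~\eqref{b1}. On $[\gamma,2\pi-\gamma]$, the same ratio is at most $\pi e^{-\gamma M}/\sin^2(\gamma/2)$, which is the larger bound. This gives the first term of Eq.~\eqref{bound}.

The $2M+1$ Fourier coefficients of $P_{\gamma/2}$ sum to one, so its mean square is at least $1/(2M+1)$. On the spectrum of $K$, it follows that
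\[
|\theta-\pi-\sigma_{b^{(2)}}(\theta)|=\Big|\int_\pi^\theta b^{(2)}\Big|\le12\pi Me^{-\gamma M}.
\]
Also, $D_j(n)$ is a sum of $n$ unitary conjugates of $D_j(1)$, so $\tau[D_j(n)^2]\le n^2\tau[D_j(1)^2]$. Equation~\eqref{hmn} and the Cauchy--Schwarz inequality then give
\[
\Big|h_n-\sum_m\kappa_mh_{mn}\Big|\le12\pi Me^{-\gamma M}n^2S .
\]
Summing over $n\le M$ with $|\beta_n|\le2$ gives the second term of Eq.~\eqref{bound}. Parseval's identity yields $\sum\alpha_n^2\le2\pi^2$, $\sum\beta_n^2\le2$, and $\sum\kappa_m^2\le2\pi^2$, which proves the noise bound.

For two bands, take $b\propto\sin^2(\phi/2)P_\gamma^2$, of degree $2M+1$. The Fourier coefficients $p_n$ of $P_\gamma$ satisfy
\[
1=\sum_{n=-M-1}^M(n+\tfrac12)(p_n-p_{n+1}).
\]
By Cauchy--Schwarz, the mean of $4\sin^2(\phi/2)P_\gamma^2$, which is $\sum_n(p_n-p_{n+1})^2$, is at least $3/[2(M+1)^3]$. Hence $|\phi-\pi-\sigma_b|\le\frac{16\pi}3(M+1)^3e^{-2\gamma M}$ on $[\gamma,2\pi-\gamma]$. Equations~\eqref{S} and \eqref{twoA} now give the bound~\eqref{twobound}.

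\textit{Appendix B: Single samples and mobility gaps}.---%
For a single sample, replace $r_j$ by the projector $\Lambda_j$ onto the half plane $r_j>0$, and $\tau$ by the ordinary trace. Graf and Tauber proved that, in a spectral gap, $U(t)$ and $K$ have exponentially decaying matrix elements. They also proved that Eq.~\eqref{W} is then an integer equal to the edge index, up to an orientation convention~\cite{Graf}.

Repeated use of Duhamel's formula gives, for every $k$,
\[
|\la\ell|e^{iKs}|\ell'\ra|\le C_k\,(1+|s|)^k\,(1+|\bm r_\ell-\bm r_{\ell'}|)^{-k}.
\]
A derivative $\partial_j$ adds rapid decay away from the line $r_j=0$. Every trace leading to Eq.~\eqref{An} contains both derivatives and is therefore an absolutely convergent sum of matrix elements. Cyclicity and integration by parts remain valid, and so do Eqs.~\eqref{Bc} and \eqref{An}.

Each diagonal element contributing to $c(s)$ contains only frequencies $|\phi|\le2\pi-\gamma$, and the partial sums are bounded by a fixed polynomial in $s$. Thus $G$ is again polynomially bounded and band limited. The Poisson argument proves Eq.~\eqref{main} with no disorder average.

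In this version, the kick is a phase imprinted on a half plane, and $\varrho R_j$ is replaced by the net number of atoms that cross the line $r_j=0$. The area becomes $A_n=(Q_{xy}-Q_{yx})/2$. Here $Q_{ij}$ is the net number that cross $r_j=0$ in $n$ periods, starting from unit filling of the half plane $r_i>0$. Indeed, $\mathrm{Tr}(D_i\dot D_j)=\mathrm{Tr}[(\Lambda_i-U\Lambda_iU^\dagger)\,\partial_jH]$, and the current operator $\partial_jH$ has no diagonal elements.

Finally, return to the ensemble and let $g$ lie in a mobility gap. By this we mean that $g$ is almost surely not an eigenvalue and that $\tau(u_j^2)<\infty$, the analog of the localization condition of Ref.~\cite{Bellissard}. Equation~\eqref{W} is then the ensemble form of the index of Ref.~\cite{Shapiro}. Duhamel's formula for $D_j^K$ holds in the norm $\tau(X^\dagger X)^{1/2}$, so Eqs.~\eqref{An}, \eqref{spec}, \eqref{master}, and \eqref{saw} remain valid with $\gamma=0$.

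The finite measure $\phi^2\dd\nu$ has no atom at $2\pi$, because $[K,X]=2\pi X$ would make $2\pi$ an eigenvalue of $K$. On $[-\pi,\pi]$, choose a smooth even $w$ supported in $(-\delta,\delta)$, with $0\le w\le w(0)=1$, and set $\sigma=\phi w$. Extend both periodically. The last term of Eq.~\eqref{master} is then at most $2\pi|\nu|([2\pi-\delta,2\pi))$ in modulus, which tends to zero with $\delta$. The sum rule therefore converges to $W_g$ as the window narrows. We do not claim a rate in this case.

\end{document}
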